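\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\SB}{\operatorname{S_B}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\step}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{Minimal symplectic atlases by swapping cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Rudyak and Schlenk
on the number of Darboux balls in an atlas of a closed connected symplectic
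manifold $(M^{2n},\omega)$. The proof shows more: any $2n+1$ or more non-empty
open sets whose volumes add up to more than the volume of $M$ can be moved by
Hamiltonian diffeomorphisms so as to cover $M$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension
$2n\ge 2$, and let $\mu$ be the measure on $M$ given by $\omega^n/n!$.
A {\it Darboux ball} in $M$ is the image of an open round ball in
$(\RR^{2n},\sum dx_i\wedge dy_i)$ under a symplectic embedding.
Finitely many Darboux balls cover $M$, and the least possible number is denoted
by $\SB(M,\omega)$.

Both topology and volume prevent this number from being small. Write $\B(M)$ for
the least number of open sets diffeomorphic to a ball that cover $M$, and
$\gamma(M,\omega)$ for the supremum of the volumes of Darboux balls in $M$. Put
\[
\Gamma(M,\omega)=\left\lfloor\frac{\mu(M)}{\gamma(M,\omega)}\right\rfloor+1,
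\qquad
\lambda(M,\omega)=\max\{\B(M),\Gamma(M,\omega)\}.
\]
It is elementary that
\begin{equation}\label{e:lower}
n+1\le\lambda(M,\omega)\le\SB(M,\omega);
\end{equation}
we recall the reason in Section~\ref{s:proof}. The main result of \cite{RS} says
that there is no further obstruction once $2n+1$ balls are allowed.

\begin{main}[Rudyak--Schlenk]\label{t:RS}
For every closed connected symplectic manifold $(M^{2n},\omega)$ the following
hold.
\begin{itemize}
\item[(i)] If $\lambda(M,\omega)\ge 2n+1$, then
$\SB(M,\omega)=\lambda(M,\omega)$.
\item[(ii)] If $\lambda(M,\omega)<2n+1$, then
$n+1\le\lambda(M,\omega)\le\SB(M,\omega)\le 2n+1$.
\end{itemize}
\end{main}

\noindent
Our purpose is to give a simple proof. It uses nothing about the shape of the
covering sets, and so it yields the following more general statement, in which
$\Ham(M)$ is the group of Hamiltonian diffeomorphisms of $(M,\omega)$.

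\begin{main}\label{t:open}
Let $U_1,\dots,U_k$ be non-empty open subsets of a closed connected symplectic
manifold $(M^{2n},\omega)$. If
\[
k\ge 2n+1\qquad\text{and}\qquad \mu(U_1)+\dots+\mu(U_k)>\mu(M),
\]
then $M=\Phi_1(U_1)\cup\dots\cup\Phi_k(U_k)$ for suitable
$\Phi_1,\dots,\Phi_k\in\Ham(M)$.
\end{main}

\noindent
{\bf Remarks.}
{\bf 1.} The only earlier proof of Theorem~\ref{t:RS} known to us is the one in
\cite{RS}, which carries out an idea of Gromov: cover $M$ by $k$ sets made of
small cubes, and push each of these sets into one large ball. We keep this
strategy. In \cite{RS} the cubes travel as rigid bodies and must never collide.
This calls for an atlas with normalized transition maps, a coloured brick cover
of $\RR^{2n}$, a hierarchy of cube sizes to control overlaps between charts, and
routes for the cubes along trees. We need none of these constructions. Our cubes
may overlap, and a move may cut through whatever is in its way. All cuts lie on
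hypersurfaces, and a general position argument disposes of them at the end.

\smallskip
{\bf 2.} Several ingredients have well-known ancestors. Permuting small cubes
symplectically goes back to Katok \cite{K}, whose Basic Lemma moves a set onto
another of the same volume up to an error of small measure. For exchanges of
adjacent cubes see also \cite{LS,BS}. Proposition~\ref{p:move} below is a variant
of Katok's lemma in which the error is confined to an arbitrarily small
neighbourhood of a fixed union of hypersurfaces. Its formulation is modelled on
comparison in topological dynamics \cite{Ke}; that removing a fine grid destroys
symplectic rigidity is also noted in \cite{SSVZ}.

Polterovich \cite[Section~4.2]{P} builds coverings in two rounds, treating first
all but a set of small measure and then the remainder. We do the same. He covers
the remainder by additional copies of the given set, while we must reuse the
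same $k$ sets. Finally, covering a $d$-dimensional space by $d+1$ families of
cells whose walls have no common point is a classical device of dimension theory,
cf.\ \cite{O}. No result of these papers, or of \cite{RS}, is used in the proof.

\medskip
In Section~\ref{s:proof} we prove both theorems. Section~\ref{s:var} records the
version for equal balls and shows that the hypotheses of Theorem~\ref{t:open}
are sharp.

\section{Proof of Theorems 1 and 2}\label{s:proof}

\noindent
We first check \eqref{e:lower}. If $M=B_1\cup\dots\cup B_n$ with each $B_i$ open
and diffeomorphic to a ball, then $[\omega]$ lifts to each group
$H^2(M,B_i;\RR)$. Hence $[\omega]^n$ lifts to $H^{2n}(M,M;\RR)=0$, which is
absurd. So $\B(M)\ge n+1$. Next, suppose that $k$ Darboux balls cover $M$. Then
$k\ge\B(M)\ge2$, and two of the balls overlap because $M$ is connected. Thus
$k\,\gamma(M,\omega)>\mu(M)$, that is, $k\ge\Gamma(M,\omega)$.

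Now let $k=\max\{\Gamma(M,\omega),2n+1\}$. Since $k\,\gamma(M,\omega)>\mu(M)$,
some Darboux ball $U$ satisfies $k\,\mu(U)>\mu(M)$. Theorem~\ref{t:open} with
$U_1=\dots=U_k=U$ gives
\begin{equation}\label{e:upper}
\SB(M,\omega)\le\max\{\Gamma(M,\omega),2n+1\}\le\max\{\lambda(M,\omega),2n+1\}.
\end{equation}
Both parts of Theorem~\ref{t:RS} follow from \eqref{e:lower} and
\eqref{e:upper}. It remains to prove Theorem~\ref{t:open}.

\bigskip
\noindent
{\bf Idea of the proof.}
If we may cut $M$ along hypersurfaces, then two cells of a cubical grid can be
swapped without moving any other point (Step~1). By a sequence of such swaps, any
compact set can be moved into any open set of larger volume (Step~2). In this way
the sets $U_j$ can be made to cover all of $M$ but a small remainder, and each of
them has more volume to spare than the remainder has. So each $U_j$ can also take
up the {\it whole} remainder, except for its own cuts. In general position $2n+1$
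hypersurfaces have no common point (Step~3), and hence no point is missed by all
the $U_j$ (Step~4).

\medskip
Throughout we fix a Riemannian metric and a Morse function $f$ on $M$. The level
sets of $f$ have measure zero, so $t\mapsto\mu(A\cap\{f\le t\})$ is continuous
for every Borel set $A$. We can therefore {\it slice} $A$ along level sets of $f$
into pieces whose volumes are in any prescribed proportions. A compact set is the
union of its compact slices $A\cap\{t_{i-1}\le f\le t_i\}$, and an open set is,
up to measure zero, the disjoint union of its open slices
$A\cap\{t_{i-1}<f<t_i\}$.

\step{Step 1. Swapping two cubes}
Call $Z\subset M$ {\it thin} if it is compact and lies in a countable union of
smooth, not necessarily closed, submanifolds of codimension one. Thin sets have
measure zero. A {\it shuffle} with {\it seam} $Z$ is a map
\[
g\colon M\setminus Z\to M,\qquad Z\text{ thin},
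\]
which on each compact subset of $M\setminus Z$ agrees with some element of
$\Ham(M)$. Such a map is a diffeomorphism onto an open set.

Shuffles can be composed: if $g'$ has seam $Z'$, then $g'\circ g$ is a shuffle
with seam $Z\cup g^{-1}(Z')$. Indeed, the complement $g^{-1}(M\setminus Z')$ of
this set is open, preimages of hypersurfaces under $g$ are hypersurfaces, and $g$
maps compact subsets of $g^{-1}(M\setminus Z')$ to compact subsets of
$M\setminus Z'$.

A {\it Darboux cube} $C\subset M$ is the image of a cube $[0,s]^{2n}$ under a
symplectic embedding defined near that cube. Subdivide it into equal smaller
cubes. We call their interiors {\it cells}, and the union $G$ of their boundaries
the {\it grid}. The grid is thin.

\begin{lemma}\label{l:swap}
For any two cells $Q\ne Q'$ there is a shuffle $\tau_{QQ'}$ with seam $G$ which is
an involution of $M\setminus G$, interchanges $Q$ and $Q'$, and fixes all other
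points.
\end{lemma}

\begin{proof}
For distinct cells $Q,Q',Q''$ we can take
$\tau_{QQ''}=\tau_{Q'Q''}\circ\tau_{QQ'}\circ\tau_{Q'Q''}$. So it suffices to
treat cells with a common face of codimension one. Put the origin at the centre
of this face, and renumber the $(x_i,y_i)$-planes so that the face lies in
$\{x_1=0\}$ or in $\{y_1=0\}$. The interior of $\overline Q\cup\overline{Q'}$ is
then a product $R\times D\subset\RR^2\times\RR^{2n-2}$ with
$R=(-a,a)\times(-b,b)$. Define
\[
\tau_{QQ'}(z,w)=(-z,w)\quad\text{on } Q\cup Q',
\]
and extend it by the identity to $M\setminus G$. We must show that this is a
shuffle.

The function $F(x,y)=(a^2-x^2)(b^2-y^2)$ on $R$ falls from $a^2b^2$ to $0$ along
each ray from the origin, with negative derivative. Each level set $\{F=c\}$,
$0<c<a^2b^2$, is therefore a single closed orbit of the Hamiltonian flow of $F$,
whose period $T(c)$ depends smoothly on $c$. The map $z\mapsto-z$ is symplectic
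and preserves $F$, so it acts on this orbit as a time shift. Being a non-trivial
involution, it is the shift by $T(c)/2$.

Let $E\subset M\setminus G$ be compact. The set $E_0=E\cap(Q\cup Q')$ is compact
and avoids $\{z=0\}$. Choose $h\in C_c^\infty\bigl((0,a^2b^2)\bigr)$ with
$h'(F(z))=T(F(z))/2$ for all $(z,w)\in E_0$, and $\beta\in C_c^\infty(D)$ equal
to $1$ near the projection of $E_0$ to $D$. (If $n=1$, omit $w$ and $\beta$.) The
Hamiltonian $\beta(w)\,h(F(z))$ has compact support in $R\times D$. Its time-one
map is $(z,w)\mapsto(-z,w)$ on $E_0$ and the identity on $E\setminus E_0$.
\end{proof}

\step{Step 2. Moving a compact set into an open set of larger volume}
The set $K$ in the next statement is a part of $X$ that is already in place and
must not be cut. It may be empty.

\begin{proposition}\label{p:move}
Let $X\subset M$ be compact and $V\subset M$ open, with $\mu(X)<\mu(V)$. Let
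$K\subset X\cap V$ be a compact set such that $M\setminus K$ is connected. Then
there is a shuffle $g$ whose seam $Z$ is disjoint from $K$ and for which
$g(X\setminus Z)\subset V$.
\end{proposition}

\begin{proof}
Put $W=M\setminus K$ and $Y=X\setminus V$. As $\mu(Y)<\mu(V\setminus X)$, there is
an open set $V'$ with $\overline{V'}\subset V\setminus X$ and $\mu(Y)<\mu(V')$.
The compact sets $Y$ and $\overline{V'}$ are disjoint and lie in $W$.

\smallskip
(a) {\it There is $\rho>0$ such that any two non-empty sets $A\subset Y$ and
$A'\subset V'$ of diameter less than $\rho$ lie in a common Darboux cube
$C\subset W$.}

Let $p\ne q$ be points of $W$. The Hamiltonian diffeomorphisms generated by
functions with compact support in $W\setminus\{p\}$ act transitively on this
connected set. Indeed, their orbits are open, as one sees by cutting off linear
Hamiltonians in Darboux charts (cf.\ \cite{Bo}). Take a small Darboux cube in $W$
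centred at $p$, and move another of its interior points to $q$. The result is a
Darboux cube $C\subset W$ with $p,q\in\Int C$. The sets $\Int C\times\Int C$ thus
cover the compact set $Y\times\overline{V'}$, and (a) follows from the Lebesgue
number lemma.

\smallskip
(b) {\it There are compact sets $Y_1,\dots,Y_r$ with union $Y$ and disjoint open
sets $P_1,\dots,P_r\subset V'$, all of diameter less than $\rho$, such that
$\mu(Y_i)<\mu(P_i)$ for each $i$.}

Triangulate $M$ by simplices of diameter less than $\rho$. Let $P$ run through the
non-empty intersections of $V'$ with the open $2n$-simplices. Their volumes add
up to $\mu(V')>\mu(Y)$, so we can slice $Y$ into compact sets $Y_P$ with
$\mu(Y_P)<\mu(P)$. The closed $2n$-simplices divide $Y_P$ into compact pieces of
total volume $\mu(Y_P)$. Slice $P$ into equally many open pieces, each of larger
volume than its counterpart. This proves (b).

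\smallskip
(c) Discard the empty $Y_i$, and use (a) to choose Darboux cubes $C_i\subset W$
containing $Y_i\cup P_i$. Subdivide $C_i$ more and more finely. The total volume
of the cells whose closure meets $Y_i$ tends to $\mu(Y_i)$, and these cells
eventually miss $V'$. The total volume of the cells contained in $P_i$ tends to
$\mu(P_i)$. All cells of $C_i$ have the same volume, so for a fine subdivision we
can assign to each cell $Q$ of the first kind its own cell $Q'$ of the second
kind. List these pairs, for all $i$ together, as $(Q_1,Q_1'),\dots,(Q_N,Q_N')$.
Then
\[
Y\subset\overline{Q_1}\cup\dots\cup\overline{Q_N},\qquad
Q_l\cap V'=\emptyset,\qquad Q_l'\subset V',
\]
and the $Q_l'$ are pairwise disjoint. The $Q_l$ may well overlap. Let
$\tau_l=\tau_{Q_lQ_l'}$ be given by Lemma~\ref{l:swap}, and let $Z$ be the seam of
\[
g=\tau_N\circ\dots\circ\tau_1 .
\]
Since all the $C_i$ lie in $W$, each $\tau_l$ is defined on $K$ and fixes it
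pointwise. Hence $Z\cap K=\emptyset$.

Let $x\in X\setminus Z$. Then $x$ lies in no $Q_l'$. If it lies in no
$\overline{Q_l}$ either, then $g(x)=x\in X\setminus Y\subset V$. Otherwise let $l$
be the least index with $x\in\overline{Q_l}$. The swaps before $\tau_l$ fix $x$.
Since $x\notin Z$, it is not on the seam of $\tau_l$, so $x\in Q_l$ and
$\tau_l(x)\in Q_l'$. For $m>l$ the cell $Q_l'$ misses $Q_m\cup Q_m'$, so the later
swaps fix $\tau_l(x)$. Thus $g(x)\in Q_l'\subset V$.
\end{proof}

\step{Step 3. General position of the seams}
This is the only place where the assumption $k\ge 2n+1$ enters.

\begin{lemma}\label{l:generic}
If $Z_1,\dots,Z_k$ are thin and $k\ge 2n+1$, then there are
$\psi_1,\dots,\psi_k\in\Ham(M)$, arbitrarily $C^0$-close to the identity, with
$\psi_1^{-1}(Z_1)\cap\dots\cap\psi_k^{-1}(Z_k)=\emptyset$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_d$ be the components of an embedding $M\to\RR^d$, and for
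$s\in\RR^d$ let $\psi^s$ be the time-one map of $\sum s_iH_i$. The Hamiltonian
vector fields of the $H_i$ span every tangent space. Hence on any sufficiently
small open ball $S\subset\RR^d$ about $0$, the map $s\mapsto\psi^s(x)$ is a
submersion for all $x\in M$. So is
\[
M\times S^k\to M^k,\qquad
(x,s^1,\dots,s^k)\mapsto\bigl(\psi^{s^1}(x),\dots,\psi^{s^k}(x)\bigr).
\]
The preimage of $Z_1\times\dots\times Z_k$ therefore lies in a countable union of
submanifolds of dimension $2n+kd-k<kd$. Its projection to $S^k$ has measure zero.
Choose $(s^1,\dots,s^k)$ outside this projection and put $\psi_j=\psi^{s^j}$.
\end{proof}

\step{Step 4. The cover of $M$}
Let $U_1,\dots,U_k$ be as in Theorem~\ref{t:open}. We apply
Proposition~\ref{p:move} twice for each $j$.

\smallskip
{\it First round.}
Slice $M$ into compact sets $A_1,\dots,A_k$ with $\mu(A_j)<\mu(U_j)$, and put
\[
\eta=\min_j\,\bigl(\mu(U_j)-\mu(A_j)\bigr)>0 .
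\]
Proposition~\ref{p:move} with $K=\emptyset$ gives shuffles $g_j$ with seams $Z_j$
such that $g_j(A_j\setminus Z_j)\subset U_j$. The open sets
$(\Int A_j)\setminus Z_j$ together have full measure in $M$. By Vitali's covering
theorem we can choose $K_j\subset A_j\setminus Z_j$, each a finite union of
disjoint closed coordinate balls, such that the compact set
$M\setminus\bigcup_j\Int K_j$ has volume less than $\eta$. Let $L$ be a compact
neighbourhood of this set with $\mu(L)<\eta$. Then
\begin{equation}\label{e:cover}
M=\Int K_1\cup\dots\cup\Int K_k\cup\Int L .
\end{equation}
Choose $\varphi_j\in\Ham(M)$ agreeing with $g_j$ on $K_j$, and put
$V_j=\varphi_j^{-1}(U_j)$. Then $K_j\subset V_j$.

\smallskip
{\it Second round.}
The compact set $X_j=K_j\cup L$ satisfies
$\mu(X_j)<\mu(A_j)+\eta\le\mu(V_j)$. Moreover $M\setminus K_j$ is connected,
because removing finitely many disjoint closed coordinate balls does not
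disconnect a manifold of dimension at least two. Proposition~\ref{p:move} thus
gives a shuffle $g_j'$ whose seam $Z_j'$ misses $K_j$ and which maps the open set
\[
O_j=(\Int X_j)\setminus Z_j'
\]
into $V_j$. Note that $O_j$ contains both $\Int K_j$ and $(\Int L)\setminus Z_j'$.

\smallskip
{\it Conclusion.}
Choose $\delta>0$ such that every metric ball of radius $\delta$ lies in one of the
open sets in \eqref{e:cover}. By Lemma~\ref{l:generic} there are
$\psi_j\in\Ham(M)$ which move every point by less than $\delta$ and satisfy
$\bigcap_j\psi_j^{-1}(Z_j')=\emptyset$. Let $x\in M$. If the $\delta$-ball about
$x$ lies in some $\Int K_j$, then $\psi_j(x)\in O_j$. If it lies in $\Int L$, pick
$j$ with $\psi_j(x)\notin Z_j'$; again $\psi_j(x)\in O_j$.

So the open sets $\psi_j^{-1}(O_j)$ cover $M$. Shrink them to compact sets
$E_j\subset\psi_j^{-1}(O_j)$ that still cover $M$, and choose
$\varphi_j'\in\Ham(M)$ agreeing with $g_j'$ on $\psi_j(E_j)$. Then
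$\varphi_j\circ\varphi_j'\circ\psi_j$ maps $E_j$ into $U_j$. Its inverse $\Phi_j$
satisfies $E_j\subset\Phi_j(U_j)$, whence $M=\bigcup_j\Phi_j(U_j)$. This proves
Theorem~\ref{t:open}, and with it Theorem~\ref{t:RS}. \qed

\section{Equal balls and sharpness}\label{s:var}

\noindent
The balls that gave \eqref{e:upper} are Hamiltonian images of a single ball. We
therefore also recover \cite[Theorem~3.1]{RS}.

\begin{corollary}
Theorem~\ref{t:RS} remains true if $\SB(M,\omega)$ is defined using only covers by
Darboux balls of equal size.
\end{corollary}

\begin{remark}
Neither inequality in Theorem~\ref{t:open} can be weakened in general. If two or
more non-empty open sets cover the connected manifold $M$, then two of them
overlap, so their volumes add up to more than $\mu(M)$. As for the bound on $k$,
let $M=\RR^{2n}/\ZZ^{2n}$ and let $U$ be the image of the open unit cube. This set
has full volume, so $2n$ copies of it satisfy the volume condition. But $U$ is
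contractible and the torus has cup-length $2n$, so no $2n$ diffeomorphic images of
$U$ cover $M$.
\end{remark}

\end{document}
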